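\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}

\title[Quantum Invariants in Contact Topology]{Quantum Invariants of Legendrian Knots and Contact Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the size of the state spaces needed to compute a nonclassical invariant in three-dimensional contact topology. If an invariant separates two Legendrian or transverse links with the same classical invariants, or two contact structures that are homotopic as plane fields, then its state spaces grow at least factorially. In particular, no such invariant comes from a vertex model, a Yang--Baxter operator, or a linear functional on quantum representations of mapping class groups, in any characteristic.
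\end{abstract}

Links are oriented and lie in the standard contact $\mathbb{R}^3$. Contact $3$-manifolds are closed, connected, positive and cooriented. Invariants take values in a module $A$ over a commutative ring $\kk$, and $\ell(E)$ is the length of a $\kk$-module $E$. Over a field this is the dimension.

\section{Introduction}

Our main purpose is to decide whether the methods of quantum topology can produce a nonclassical invariant in three-dimensional contact topology. Loosely speaking, a quantum invariant is computed by cutting a diagram in two and pairing a vector with a covector, in a space whose dimension is at most exponential in the size of the cut. We prove that no such invariant separates Legendrian links, transverse links or contact structures whose classical invariants agree. Our second purpose is to find out how large the spaces must be for an invariant to succeed. They must grow factorially, and for Legendrian links this is the correct rate.

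We begin by recalling what is meant by classical. The classical invariants of a Legendrian knot are its knot type, its Thurston--Bennequin number and its rotation number. Those of a transverse knot are its knot type and its self-linking number. For a contact structure, the same role is played by its homotopy class as a plane field. None of these lists is complete. This was shown by Chekanov \cite{Chekanov} for Legendrian knots, by Birman and Menasco \cite{BM} and Etnyre and Honda \cite{EHcable} for transverse knots, and by Bennequin \cite{Bennequin} for contact structures. In all three settings, however, two objects with the same classical invariants become equivalent after stabilization \cite{FT,Eliashberg}.

The search for nonclassical invariants in quantum topology has a long history. In 1997 Fuchs and Tabachnikov \cite{FT} proved that Vassiliev invariants of Legendrian and transverse knots in $\mathbb{R}^3$ are functions of the classical invariants. Chernov \cite{Chernov} extended this to a large class of contact manifolds, and Cahn and Levi \cite{CL} extended it to virtual Legendrian knots. These theorems dispose of invariants that have an expansion in Vassiliev invariants. They say nothing about state sums that have no such expansion.

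Later work proposed further constructions. By the transverse Markov theorem \cite{OS,Wrinkle}, a trace on the braid groups gives an invariant of transverse links as soon as it respects the \emph{positive} Markov move. Orevkov \cite{Orevkov} proposed looking for such traces and constructed one on a cubic quotient of the braid group algebras. Chmutov, Jablan, Karvounis and Lambropoulou \cite{CJKL} used the Yokonuma--Hecke algebras. Poulain d'Andecy, Thiel and Wagner \cite{PTW} showed that the Birman--Murakami--Wenzl algebras give nothing new. For Legendrian knots, colorings by racks were introduced by Kulkarni and Prathamesh \cite{KP} and refined in \cite{CEN,Kimura}.

As far as we know, none of these constructions has separated a pair with equal classical invariants, and the general question has remained open. The difficulty is that the defining relations of a contact state sum do not ask for stabilization to be invertible. Indeed, counts of normal rulings, which do separate Chekanov's knots \cite{ChP}, vanish on every stabilized knot.

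To state our results we use \emph{linear models}, which are defined in Section \ref{models.sec}. A linear model of an invariant is any rule that computes it by pairing a vector, assigned to one half of a diagram, with a covector, assigned to the other half. Its \emph{size} $d(n)$ is the length of the module in which the pairing takes place. Here $n$ is half the number of points on a vertical cut through a front, or the number of strands of a braid, or the genus of the page of an open book. We assume no multiplicativity, semisimplicity or skein relation.

\begin{thm}\label{leg.thm}
Let $f$ be an invariant of Legendrian links that separates two links with the same classical invariants. Then every linear model of $f$ satisfies $d(n)\geq n!/5^n$ for all sufficiently large $n$.
\end{thm}

\begin{thm}\label{trans.thm}
Let $f$ be an invariant of transverse links that separates two links with the same classical invariants. Then every linear model of $f$ satisfies $d(n)\geq n!/5^n$ for all sufficiently large $n$.
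\end{thm}

\begin{thm}\label{contact.thm}
Let $f$ be an invariant of contact $3$-manifolds that separates two contact structures on one manifold which are homotopic as oriented plane fields. Then every linear model of $f$ satisfies $d(g)\geq (2g)!/17^g$ for all sufficiently large $g$.
\end{thm}

The usual constructions of quantum topology have models of exponential size. So we obtain the following answer to our question.

\begin{cor}\label{main.cor}
The following are functions of the classical invariants.
\begin{enumerate}
\item Every invariant of Legendrian links given by a vertex model, or by counting colorings of fronts by a finite set subject to local rules.
\item Every invariant of transverse links given by a Yang--Baxter operator of finite rank, even if it respects only the positive Markov move.
\item Every invariant of contact $3$-manifolds obtained by applying linear functionals to the monodromy of an open book, in representations of dimension at most $C^g$ over a field, for some constant $C$. The usual framing anomaly is allowed.
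\end{enumerate}
In particular, no invariant as in (3) separates a tight contact structure from the overtwisted structure homotopic to it.
\end{cor}

For vertex models we prove a sharper statement.

\begin{thm}\label{zigzag.thm}
In a vertex model for Legendrian tangles over any commutative ring, every zigzag acts by an invertible operator.
\end{thm}

Our proofs follow the plan of Cahn and Levi \cite[Section 11]{CL}, which goes back to \cite{FT}. One first makes the two objects equal by stabilizing them, and then shows that the invariant allows the stabilization to be cancelled. In \cite{CL} a double stabilization differs from the identity by a singular knot, and a binomial identity inverts it. We have no such filtration, and we replace it by a count. We construct $n!$ left halves and $n!$ right halves such that the matrix of glued diagrams is trivial on the diagonal, and is stabilized or disconnected below the diagonal. If a stabilization could not be cancelled, this would give a triangular matrix too large to factor through the model.

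Several ingredients come from elsewhere. Our braids are the normal form words of the Hecke algebra \cite{Jones}, and the triangular pattern is the one seen in the extreme term of the HOMFLY polynomial \cite{Morton,FW}. Playing $n!$ against exponential growth is familiar from Deligne's work \cite{Deligne}. The closest use of it that we know is due to Etingof and Penneys \cite{EP}, who prove rigidity of non-negligible objects in semisimple braided categories of moderate growth. Measuring an invariant by the rank of its gluing matrices is the idea of Freedman, Lov\'asz and Schrijver \cite{FLS}. The device that removes the disconnected entries comes from complexity theory \cite{RS,BCKN}.

Theorem \ref{leg.thm} is optimal up to an exponential factor, since counts of graded rulings have models of size at most $C^n n!$ (Section \ref{rulings.sec}). We do not know whether the other two bounds are optimal. In particular, Theorem \ref{trans.thm} does not by itself exclude traces on towers of algebras of factorial growth.

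\begin{ques}
Is there a nonclassical invariant of transverse knots with a linear model of size at most $C^n n!$?
\end{ques}

\section{Front Diagrams}\label{fronts.sec}

We write fronts of Legendrian tangles as words, read from left to right. Along a generic vertical line, the strands are numbered from top to bottom. The letter $s_i$ is a crossing of the strands in positions $i$ and $i+1$. The letter $l_i$ is a left cusp whose branches occupy positions $i$ and $i+1$, and $r_i$ is a right cusp that joins the strands in these positions. An equality of words means a Legendrian isotopy fixing the endpoints.

We use the following planar isotopies:
\begin{equation}\label{planar}
s_is_j=s_js_i\quad(|i-j|\geq2),\qquad s_{i+2}r_i=r_is_i,\qquad l_il_{i+2}=l_il_i .
\end{equation}
We also use the first and second Legendrian Reidemeister moves, in the forms
\begin{equation}\label{moves}
l_is_{i+1}r_i=1,\qquad l_is_{i+1}s_i=l_{i+1},\qquad l_{i+1}s_is_{i+1}=l_i .
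\end{equation}

The stabilization $S_+$ adds a zigzag whose two cusps are traversed downward, and $S_-$ adds one whose cusps are traversed upward. On a rightward strand in position $i$, these zigzags are $l_{i+1}r_i$ and $l_ir_{i+1}$ respectively. A zigzag can be slid along its component without changing its sign \cite{FT}. Reflection in a horizontal line preserves Legendrian isotopy of fronts and exchanges $S_+$ with $S_-$.

\begin{lem}\label{loop.lem}
We have $l_is_i=l_il_{i+1}r_i$. If the cusp on the left side is traversed downward, then the zigzag $l_{i+1}r_i$ on the right side is positive.
\end{lem}

\begin{proof}
By \eqref{moves} and \eqref{planar},
\[
l_il_{i+1}r_i=l_il_{i+2}s_{i+1}s_{i+2}r_i=l_il_{i+2}s_{i+1}r_is_i=l_i(l_is_{i+1}r_i)s_i=l_is_i .
\]
If the cusp of $l_is_i$ is traversed downward, its lower branch points to the right. After the crossing this branch is in position $i$. So the zigzag lies on a rightward strand.
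\end{proof}

\section{Closed Braids and Open Books}\label{braids.sec}

\subsection{Transverse links}
Let $B_m$ be the braid group with generators $\sigma_1,\dots,\sigma_{m-1}$, and regard it as a subgroup of $B_{m+1}$. The closure $\hat\beta$ of a braid is a transverse link, and every transverse link is isotopic to such a closure \cite{Bennequin}. The closure of $1\in B_1$ is the standard transverse unknot.

Conjugation and the positive Markov move preserve the transverse isotopy class. The negative Markov move is the transverse stabilization $S$; see \cite{Esurvey}. Thus for $x,y\in B_m$ we have
\begin{equation}\label{markov}
\widehat{x\sigma_my}=\widehat{xy},\qquad \widehat{x\sigma_m^{-1}y}=S(\widehat{xy}),
\end{equation}
where the braids on the left of each equality lie in $B_{m+1}$.

\subsection{Contact structures}
We write $M(F,\phi)$ for the contact manifold supported by the open book with page $F$ and monodromy $\phi$. It depends only on the conjugacy class of $\phi$. Let $\Sigma_g$ be the surface of genus $g$ with one boundary component, and let $\Mod_g$ be its mapping class group. By Giroux's theorem \cite{Giroux} and positive stabilization, a given contact manifold has the form $M(\Sigma_g,\phi)$ for every sufficiently large $g$.

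A Murasugi sum of open books supports the contact connected sum \cite{Torisu}; see also \cite{Electures}. This applies in particular to a boundary connected sum of pages, and to plumbing with a Hopf band. The positive Hopf band supports the standard $S^3$. The negative Hopf band supports an overtwisted structure on $S^3$, which we denote by $\mathbb{S}$.

Let $F_m$ be the plumbing of a chain of $m-1$ annuli. Thus $F_1$ is a disk and $F_{2n+1}\cong\Sigma_n$. We let $\sigma_i\in B_m$ act on $F_m$ by the right-handed Dehn twist about the core of the $i$th annulus. For $x,y\in B_m$ we then have
\begin{equation}\label{hopf}
M(F_{m+1},x\sigma_my)=M(F_m,xy),\qquad M(F_{m+1},x\sigma_m^{-1}y)=M(F_m,xy)\,\#\,\mathbb{S}.
\end{equation}

\section{The Classical Invariants and Stabilization}\label{classical.sec}

Two Legendrian links have \emph{the same classical invariants} if there is a smooth isotopy between them under which corresponding components have equal Thurston--Bennequin and rotation numbers. For transverse links we ask instead for equal self-linking numbers. In either case we number the components of the two links compatibly.

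\begin{thm}[Fuchs--Tabachnikov \cite{FT}]\label{FT.thm}
Two Legendrian (respectively transverse) links with the same classical invariants become Legendrian (respectively transversely) isotopic after a finite sequence of stabilizations. The same sequence is applied to corresponding components of the two links.
\end{thm}

The proof in \cite{FT} is local and applies to links as it does to knots. The numbers of stabilizations of each kind agree on the two sides because the classical invariants do.

Let $L$ be a Legendrian or transverse link, and let $J$ be a knot of the same kind. We write $L\#_iJ$ for the connected sum along the $i$th component. It is well defined up to isotopy, because isotopies extend to ambient contact isotopies and a small summand can be slid along its component \cite{FT,EHsum,Kawamuro}. These operations are associative and commute with one another, and the standard unknot is a unit. For any type of stabilization $S$, the link $L\#_iSJ$ is obtained from $L\#_iJ$ by stabilizing the $i$th component.

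We need two ways of drawing the sum.
\begin{enumerate}
\item Suppose a front tangle $T$ is a single arc running from left to right. Inserting $T$ into a rightward strand of the $i$th component of $L$ gives $L\#_iJ$, for a Legendrian knot $J$ that depends only on $T$. If $T$ has a zigzag of sign $\pm$, then $J=S_\pm J'$ for some $J'$.
\item Suppose $L=\hat\beta$ with $\beta\in B_m$, and the last strand lies on the $i$th component. For $\gamma\in B_{n+1}$, let $\gamma^+\in B_{m+n}$ be obtained by replacing each $\sigma_j$ with $\sigma_{j+m-1}$. If $\hat\gamma$ is a knot, then the closure of $\beta\gamma^+$ is $L\#_i\hat\gamma$.
\end{enumerate}

For contact structures a single stabilization suffices.

\begin{thm}[Eliashberg \cite{Eliashberg}]\label{OT.thm}
Two overtwisted contact structures on a closed $3$-manifold that are homotopic as oriented plane fields are isotopic. Consequently, if $\xi$ and $\xi'$ are any homotopic contact structures on $Y$, then $(Y,\xi)\,\#\,\mathbb{S}$ and $(Y,\xi')\,\#\,\mathbb{S}$ are contactomorphic.
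\end{thm}

\section{Linear Models}\label{models.sec}

Fix a number $c\geq1$ of components. The invariants of links below need only be defined on links with $c$ components.

\begin{defin}
A \emph{linear model} of an invariant $f$ of Legendrian links consists of the following data, for every sequence $\varepsilon$ of $2n$ directions (left or right):
\begin{itemize}
\item a $\kk$-module $E_\varepsilon$;
\item an element $u(X)\in E_\varepsilon$ for each oriented front $X$ whose only endpoints are on the right and have directions $\varepsilon$;
\item a map $v(Y)\in\Hom_\kk(E_\varepsilon,A)$ for each oriented front $Y$ whose only endpoints are on the left and have directions $\varepsilon$.
\end{itemize}
We require $f(XY)=v(Y)(u(X))$ whenever $XY$ has $c$ components. The \emph{size} $d(n)$ is the maximum of $\ell(E_\varepsilon)$ over sequences of length $2n$.
\end{defin}

\begin{defin}
A \emph{linear model} of an invariant $f$ of transverse links consists of modules $E_n$ and functions $u:B_n\to E_n$ and $v:B_n\to\Hom_\kk(E_n,A)$. We require $f(\widehat{ab})=v(b)(u(a))$ whenever $\widehat{ab}$ has $c$ components. The \emph{size} is $d(n)=\ell(E_n)$.
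\end{defin}

For contact manifolds we allow a framing anomaly. Let $\tau(a,b)\in\mathbb{Z}$ be Meyer's signature cocycle on $\Mod_g$ \cite{Meyer}. We use only two of its properties: $\tau(a,1)=0$, and $\tau$ is additive under boundary connected sums of surfaces.

\begin{defin}
A \emph{linear model} of an invariant $f$ of contact $3$-manifolds consists of a unit $\kappa\in\kk$, modules $E_g$, and functions $u:\Mod_g\to E_g$ and $v:\Mod_g\to\Hom_\kk(E_g,A)$ such that
\[
f(M(\Sigma_g,ab))=\kappa^{\tau(a,b)}\,v(b)(u(a)).
\]
The \emph{size} is $d(g)=\ell(E_g)$.
\end{defin}

\subsection{Vertex models and colorings}\label{vertex.sec}
A \emph{vertex model} $Z$ assigns free $\kk$-modules $V_\rightarrow$ and $V_\leftarrow$ of finite rank to the two directions, and a linear map to each oriented crossing and cusp. It is extended to front tangles by tensor product and composition. We require that Legendrian isotopic tangles receive the same map. We do not assume that crossings are invertible or that cusps are nondegenerate. Taking $E_\varepsilon=V_{\varepsilon_1}\otimes\dots\otimes V_{\varepsilon_{2n}}$ gives a linear model of the resulting link invariant.

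Similarly, suppose an invariant counts colorings of a front by a finite set $Q$, subject to rules at crossings and cusps. It has a model over $\mathbb{Q}$ with basis $Q^{2n}$. The coordinates of $u(X)$ and $v(Y)$ count the colorings of each half with prescribed colors on the cut.

\subsection{Yang--Baxter operators}\label{YB.sec}
Let $V$ be a free $\kk$-module of finite rank. An invertible solution $R\in\End(V\otimes V)$ of the braid relation defines representations $\Phi_n$ of $B_n$ on $V^{\otimes n}$. Suppose that $\mu\in\End V$ satisfies
\[
R(\mu\otimes\mu)=(\mu\otimes\mu)R,\qquad \tr_2\big(R(\mu\otimes\mu)\big)=\mu .
\]
These are Turaev's axioms \cite{Turaev}, with the condition on $R^{-1}$ left out. By the transverse Markov theorem, $\tr(\mu^{\otimes n}\Phi_n(\beta))$ is an invariant of the transverse link $\hat\beta$.

More generally, suppose $f(\hat\beta)=t_n(\Phi_n(\beta))$ is an invariant, where $t_n:\End(V^{\otimes n})\to\kk$ is any linear map. This includes the formulas in which one strand is left open. Then $E_n=\End(V^{\otimes n})$, $u(a)=\Phi_n(a)$ and $v(b)=t_n(\,\cdot\,\Phi_n(b))$ form a linear model. The same construction applies to a trace on any tower of quotients of the algebras $\kk B_n$.

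\subsection{Quantum representations}\label{reps.sec}
Let $\kk$ be a field, and let $\Phi_g:\Mod_g\to GL(W_g)$ satisfy $\Phi_g(ab)=\kappa^{\tau(a,b)}\Phi_g(a)\Phi_g(b)$. If $f(M(\Sigma_g,\phi))=t_g(\Phi_g(\phi))$ is an invariant for some linear functionals $t_g$, then $E_g=\End W_g$ gives a linear model as above. The representations coming from a fixed modular category, semisimple or not, have dimension at most exponential in $g$.

\subsection{Rulings}\label{rulings.sec}
Fix an integer $\nu\geq2$. Count the pairs consisting of a Maslov potential modulo $\nu$ on a front and a normal ruling graded by that potential. This count is a Legendrian invariant, and for large $\nu$ it separates Chekanov's two $5_2$ knots \cite{ChP}.

On a vertical line with $2n$ points, such a pair induces a perfect matching of the points and a labeling of them by $\mathbb{Z}/\nu$. The conditions at a cusp or crossing involve only these data. So the count has a linear model over $\mathbb{Q}$ of size
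\[
\nu^{2n}(2n-1)!!\leq(2\nu^2)^n\,n! .
\]

\section{Construction of the Triangular Families}\label{families.sec}

Let $P_n$ be the set of sequences $p=(p_1,\dots,p_n)$ of integers with $1\leq p_m\leq m$. It has $n!$ elements. We order it by declaring $p>q$ if $p_m>q_m$ for the largest $m$ with $p_m\neq q_m$.

\subsection{Braids}
For $m\geq0$ and $1\leq i\leq m+1$, put $\alpha_{m,i}=\sigma_m\sigma_{m-1}\cdots\sigma_i\in B_{m+1}$, where $\alpha_{m,m+1}=1$. The braid relations give $\alpha_{m,i}\sigma_j=\sigma_{j-1}\alpha_{m,i}$ for $i<j\leq m$. Applying this to each letter of $\alpha_{m,j}^{-1}$, we get
\begin{equation}\label{alpha}
\alpha_{m,i}\,\alpha_{m,j}^{-1}=\alpha_{m-1,j-1}^{-1}\;\sigma_m\;\alpha_{m-1,i}\qquad(1\leq i<j\leq m+1).
\end{equation}
For $p,q\in P_n$, define braids in $B_{n+1}$ by
\[
a_p=\alpha_{1,p_1}\alpha_{2,p_2}\cdots\alpha_{n,p_n},\qquad
b_q=\alpha_{n,q_n+1}^{-1}\cdots\alpha_{2,q_2+1}^{-1}\,\alpha_{1,q_1+1}^{-1}.
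\]
A \emph{reduction} replaces $x\sigma_my\in B_{m+1}$, where $x,y\in B_m$, by $xy\in B_m$. It does not change the number of components of the closure.

\begin{prop}\label{braidfamily.prop}
The braid $a_pb_p$ can be taken to $1\in B_1$ by reductions. If $p>q$ and the closure of $a_pb_q$ is a knot, then $a_pb_q$ can be taken by reductions to a braid $x\sigma_m^{-1}y\in B_{m+1}$ with $x,y\in B_m$.
\end{prop}

\begin{proof}
Let $p',q'\in P_{n-1}$ be obtained by deleting the last entries. Then
\[
a_pb_q=a_{p'}\,\big(\alpha_{n,p_n}\alpha_{n,q_n+1}^{-1}\big)\,b_{q'},\qquad a_{p'},b_{q'}\in B_n .
\]
If $p_n=q_n$, then by \eqref{alpha} the middle factor is $w^{-1}\sigma_nw$ with $w=\alpha_{n-1,p_n}\in B_n$. One reduction therefore gives $a_{p'}b_{q'}$. This proves the first claim by induction. For the second claim it lets us assume that $p_n>q_n$.

If $p_n=q_n+1$, the middle factor is trivial. The last strand then closes up by itself, so the closure is not a knot. If $p_n>q_n+1$, the middle factor is the inverse of \eqref{alpha} with $m=n$, $i=q_n+1$ and $j=p_n$. So $a_pb_q$ has the required form.
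\end{proof}

\subsection{Fronts}
Put
\[
\lambda_i=l_1s_2s_3\cdots s_i,\qquad \rho_j=s_1s_2\cdots s_{j-1}r_j .
\]
In $\lambda_i$, a left cusp appears at the top and its lower branch descends across $i-1$ strands. In $\rho_j$, the top strand descends across $j-1$ strands and then meets the next one in a right cusp. We orient the cusp of $\lambda_i$ downward.

\begin{lem}\label{lambda.lem}
We have $\lambda_{j+1}\rho_j=1$. The tangle $\lambda_j\rho_j$ has a closed component. If $i<j$, then $\lambda_i\rho_j$ is isotopic to a front with a positive zigzag.
\end{lem}

\begin{proof}
We first show that $\lambda_is_1\cdots s_{i-1}=l_i$. This is clear for $i=1$. If it holds for $i$, then by \eqref{planar} and \eqref{moves},
\[
\lambda_{i+1}s_1\cdots s_i=(\lambda_is_1\cdots s_{i-1})\,s_{i+1}s_i=l_is_{i+1}s_i=l_{i+1}.
\]
It follows that
\[
\lambda_{j+1}\rho_j=l_js_{j+1}r_j=1,\qquad
\lambda_j\rho_j=l_jr_j,\qquad
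\lambda_i\rho_j=l_is_i\cdots s_{j-1}r_j\quad(i<j).
\]
In the last word the left cusp is still traversed downward, so Lemma \ref{loop.lem} applies to $l_is_i$.
\end{proof}

For $p,q\in P_n$, define
\[
X_p=\lambda_{3-p_1}\lambda_{5-p_2}\cdots\lambda_{2n+1-p_n},\qquad
Y_q=\rho_{2n-q_n}\cdots\rho_{4-q_2}\,\rho_{2-q_1},
\]
where $X_p$ begins with a single rightward strand.

These words carry consistent orientations. Suppose that the upper $m-1$ strands point left and the lower $m$ strands point right. The $m$th factor of $X_p$ is some $\lambda_i$ with $m+1\leq i\leq2m$. It adds a leftward strand at the top and a rightward strand among the rightward ones. Conversely, a factor $\rho_j$ with $m\leq j\leq2m-1$ joins the top leftward strand to one of the rightward strands. Thus every $X_p$ ends, and every $Y_q$ begins, with $n$ leftward strands above $n+1$ rightward strands. The product $X_pY_q$ is an arc from left to right, possibly together with closed components.

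\begin{prop}\label{frontfamily.prop}
The tangle $X_pY_p$ is isotopic to a straight strand. If $p>q$ and $X_pY_q$ has no closed component, then it is isotopic to an arc with a positive zigzag.
\end{prop}

\begin{proof}
The two innermost factors of $X_pY_q$ are $\lambda_i\rho_j$, with $i=2n+1-p_n$ and $j=2n-q_n$. We apply Lemma \ref{lambda.lem}. If $p_n=q_n$, then $i=j+1$, so these factors cancel and we use induction on $n$. If $p_n=q_n+1$, then $i=j$ and there is a closed component. If $p_n>q_n+1$, then $i<j$ and there is a positive zigzag.
\end{proof}

Reflecting in a horizontal line gives a second family with the same properties, except that the zigzag is negative.

\subsection{Connected pairs}\label{connected.sec}
In both constructions we call $(p,q)$ \emph{connected} if the glued diagram has one component. This condition is expressed by permutations $\pi_p$ and $\pi'_q$ of $n+1$ letters: the pair is connected exactly when $\pi_p\pi'_q$ is an $(n+1)$-cycle.

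For braids these are the permutations underlying $a_p$ and $b_q$. For fronts, label the rightward points on the cut by $0,\dots,n$. Label the leftward points by $1,\dots,n$, and give both free ends the label $0$. Following the arcs of $X_p$ defines $\pi_p$, and following the arcs of $Y_q$ defines $\pi'_q$. By Propositions \ref{braidfamily.prop} and \ref{frontfamily.prop}, every pair $(p,p)$ is connected.

\section{Proofs of the Main Theorems}\label{proofs.sec}

We start with two combinatorial lemmas. The first is a form of the determinant method of \cite{BCKN}; compare \cite{RS}.

\begin{lem}\label{det.lem}
There are a set $T$ with $|T|\leq4^m$ and integer-valued functions $x_t,y_t$ on the symmetric group on $m$ letters, for $t\in T$, such that
\[
\sum_{t\in T}x_t(\pi)\,y_t(\pi')=
\begin{cases}1&\text{if $\pi\pi'$ is an $m$-cycle,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
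Identify permutations with their matrices, and let $D=\operatorname{diag}(0,1,\dots,1)$. The determinant $\det(1-D\pi\pi')$ is a product over the cycles of $\pi\pi'$. The cycle containing the first letter contributes $1$, and every other cycle contributes $0$. So the determinant equals the right side.

Expanding in principal minors and using the Cauchy--Binet formula gives
\[
\det(1-D\pi\pi')=\sum_{|I|=|J|}(-1)^{|I|}\det(D\pi)_{I,J}\,\det(\pi')_{J,I},
\]
where $I$ and $J$ run over subsets of the letters. There are at most $4^m$ terms.
\end{proof}

\begin{lem}\label{count.lem}
Consider one of the families of Section \ref{families.sec}. For $p\in P_n$, let $u_p\in E$ and $v_p\in\Hom_\kk(E,A)$. Suppose that $v_p(u_p)\neq0$ for all $p$, and that $v_q(u_p)=0$ for every connected pair $(p,q)$ with $p>q$. Then $\ell(E)\geq n!/4^{n+1}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{det.lem} with $m=n+1$. Define $\tilde u_p\in E^T$ and $\tilde v_q\in\Hom_\kk(E^T,A)$ by
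\[
\tilde u_p=\big(x_t(\pi_p)\,u_p\big)_{t\in T},\qquad
\tilde v_q\big((e_t)_{t\in T}\big)=\sum_{t\in T}y_t(\pi'_q)\,v_q(e_t).
\]
Then $\tilde v_q(\tilde u_p)$ equals $v_q(u_p)$ if $(p,q)$ is connected, and it is zero otherwise. So $\tilde v_q$ vanishes on $\tilde u_p$ for all $p>q$, but not on $\tilde u_q$.

Hence the submodules spanned by $\{\tilde u_p:p\geq q\}$, for $q\in P_n$, are nonzero and form a strictly decreasing chain. The chain has $n!$ terms, so $n!\leq\ell(E^T)\leq4^{n+1}\ell(E)$.
\end{proof}

\subsection{Vertex models}
This is the simplest application of the count.

\begin{proof}[Proof of Theorem \ref{zigzag.thm}]
A determinant is a unit if it is nonzero modulo every maximal ideal, so we may assume that $\kk$ is a field. By reflecting fronts and reversing orientations, it is enough to treat the positive zigzag on a rightward strand.

Suppose that this operator kills a nonzero vector $w\in V_\rightarrow$. Put
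\[
E=V_\leftarrow^{\otimes n}\otimes V_\rightarrow^{\otimes(n+1)},\qquad A=V_\rightarrow,\qquad u_p=Z(X_p)w,\qquad v_q=Z(Y_q).
\]
By Proposition \ref{frontfamily.prop} we have $v_p(u_p)=w$. If $(p,q)$ is connected and $p>q$, then $X_pY_q$ has a positive zigzag, which we can slide to the left end of the arc. So $v_q(u_p)=0$. Lemma \ref{count.lem} gives $\dim E\geq n!/4^{n+1}$ for every $n$. This is impossible, since $\dim E$ is exponential in $n$.
\end{proof}

\begin{rem}
By Theorem \ref{zigzag.thm} and the Cayley--Hamilton theorem, the inverse of a zigzag operator is a polynomial in that operator. Let $S$ be a stabilization of one component, and let $N\geq0$. Then there are finitely many constants $c_j\in\kk$, independent of $L$, with
\[
Z(L)=\sum_{j\geq N}c_j\,Z(S^jL).
\]
This is the counterpart for vertex models of the binomial identity in \cite[Section 11]{CL}. The identity is local. It holds for any invariant, in any contact manifold or in the virtual theory of \cite{CL}, that depends linearly on $Z(T)$ when a tangle $T$ is inserted into a strand. Such an invariant cannot separate two knots that become isotopic after the same stabilizations.
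\end{rem}

\subsection{Legendrian and transverse links}
The next lemma isolates a single stabilization that cannot be cancelled.

\begin{lem}\label{onestep.lem}
Suppose that $f$ separates two Legendrian (respectively transverse) links with $c$ components and the same classical invariants. Then there are links $K$ and $K'$ with $c$ components, an index $i$, and a type of stabilization $S$, such that
\[
f(K)\neq f(K'),\qquad f(K\#_iSJ)=f(K'\#_iSJ)\quad\text{for every knot }J.
\]
\end{lem}

\begin{proof}
For a $c$-tuple of knots $\mathbf J$, let $L\#\mathbf J$ be the result of summing its entries with the corresponding components of $L$. Write $L\equiv L'$ if $f(L\#\mathbf J)=f(L'\#\mathbf J)$ for all $\mathbf J$.

Theorem \ref{FT.thm} gives a finite sequence of pairs $(L_t,L'_t)$ that starts with the given links and ends with two isotopic links. Each pair is obtained from the previous one by applying the same stabilization to corresponding components. The relation $\equiv$ fails for the first pair and holds for the last. So for some $t$ we have $L_t\not\equiv L'_t$ and $L_{t+1}\equiv L'_{t+1}$.

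Let this step be the stabilization $S$ of the $i$th component. Choose $\mathbf J$ so that $f$ separates $K=L_t\#\mathbf J$ from $K'=L'_t\#\mathbf J$. For any knot $J$ we have $K\#_iSJ=(L_{t+1}\#\mathbf J)\#_iJ$, and likewise for $K'$. The claim now follows from $L_{t+1}\equiv L'_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leg.thm}]
Take $K$, $K'$, $i$ and $S$ from Lemma \ref{onestep.lem}. We use the fronts $X_p$, $Y_q$ if $S=S_+$, and their reflections if $S=S_-$.

Choose fronts of $K$ and $K'$, and in each a generic vertical line that meets the $i$th component. The first move in \eqref{moves} can be used to add two points to such a line. So we may assume that both lines meet their fronts in the same number $2n_0$ of points. Each line meets a rightward strand of the $i$th component. Insert $X_pY_q$ into that strand, with $X_p$ to the left of the line and $Y_q$ to the right.

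The first front now splits into halves $G_p$ and $H_q$, and the second into halves $G'_p$ and $H'_q$. The sequences of directions $\varepsilon$ and $\varepsilon'$ on the two cuts have length $2(n_0+n)$ and do not depend on $p$ or $q$. Put
\[
E=E_\varepsilon\oplus E_{\varepsilon'},\qquad
u_p=\big(u(G_p),u(G'_p)\big),\qquad
v_q(e,e')=v(H_q)(e)-v(H'_q)(e').
\]
If $(p,q)$ is connected, the two links are $K\#_iJ_{pq}$ and $K'\#_iJ_{pq}$ for a single knot $J_{pq}$, by Section \ref{classical.sec}. They have $c$ components, so
\[
v_q(u_p)=f(K\#_iJ_{pq})-f(K'\#_iJ_{pq}).
\]
By Proposition \ref{frontfamily.prop}, this equals $f(K)-f(K')\neq0$ when $p=q$. When $p>q$, the knot $J_{pq}$ has the form $SJ$, and the difference is zero.

Lemma \ref{count.lem} gives $2d(n_0+n)\geq n!/4^{n+1}$ for every $n$. Put $N=n_0+n$. Since $N!\leq N^{n_0}\,n!$, we get $d(N)\geq N!/5^N$ for all sufficiently large $N$.
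\end{proof}

\begin{proof}[Proof of Theorem \ref{trans.thm}]
Take $K$, $K'$ and $i$ from Lemma \ref{onestep.lem}. After positive Markov moves and conjugation, we can write $K=\hat\beta$ and $K'=\hat\beta'$ with $\beta,\beta'\in B_{n_0}$, where in each braid the last strand lies on the $i$th component. Put
\[
E=E_{n_0+n},\qquad u_p=u(\beta a_p^+)-u(\beta'a_p^+),\qquad v_q=v(b_q^+).
\]
For a connected pair, let $J_{pq}$ be the closure of $a_pb_q$. By Section \ref{classical.sec},
\[
v_q(u_p)=f(K\#_iJ_{pq})-f(K'\#_iJ_{pq}).
\]
By Proposition \ref{braidfamily.prop} and \eqref{markov}, the knot $J_{pp}$ is the standard unknot, and $J_{pq}$ is stabilized when $p>q$. So Lemma \ref{count.lem} applies and gives $d(n_0+n)\geq n!/4^{n+1}$. We conclude as in the previous proof.
\end{proof}

\subsection{Contact structures}
Here Theorem \ref{OT.thm} takes the place of Lemma \ref{onestep.lem}.

\begin{proof}[Proof of Theorem \ref{contact.thm}]
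Let $M$ and $M'$ be the two contact manifolds that $f$ separates. Write them as $M(\Sigma_{g_0},\phi)$ and $M(\Sigma_{g_0},\phi')$, with the same $g_0$. For $g=g_0+n$, identify $\Sigma_g$ with the boundary connected sum of $\Sigma_{g_0}$ and $F_{2n+1}$. For $p,q\in P_{2n}$, the braids $a_p,b_q\in B_{2n+1}$ act on the second summand. Put
\[
E=E_g,\qquad u_p=u(\phi a_p)-u(\phi'a_p),\qquad v_q=v(b_q),\qquad J_{pq}=M(F_{2n+1},a_pb_q).
\]
By the two properties of Meyer's cocycle, $\tau(\phi a_p,b_q)$ and $\tau(\phi'a_p,b_q)$ both equal $\tau(a_p,b_q)$. Therefore
\[
v_q(u_p)=\kappa^{-\tau(a_p,b_q)}\big(f(M\#J_{pq})-f(M'\#J_{pq})\big).
\]
By Proposition \ref{braidfamily.prop} and \eqref{hopf}, the manifold $J_{pp}$ is the standard sphere, so $v_p(u_p)\neq0$. If $(p,q)$ is connected and $p>q$, then $J_{pq}$ has a summand $\mathbb{S}$. In that case $M\#J_{pq}$ and $M'\#J_{pq}$ are contactomorphic by Theorem \ref{OT.thm}, so $v_q(u_p)=0$.

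Lemma \ref{count.lem} gives $d(g)\geq(2n)!/4^{2n+1}$. Since $(2g)!\leq(2g)^{2g_0}(2n)!$, we get $d(g)\geq(2g)!/17^g$ for all sufficiently large $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main.cor}]
If $\kk$ has finite length, the models of Sections \ref{vertex.sec}--\ref{reps.sec} have size at most exponential. Theorems \ref{leg.thm}--\ref{contact.thm} then apply. This covers colorings and part (3).

It remains to treat vertex models and Yang--Baxter operators over an arbitrary commutative ring. Suppose that such an invariant separates two links with the same classical invariants. By Lemma \ref{onestep.lem} and the proofs above, the hypotheses of Lemma \ref{count.lem} hold for every $n$, in a free module $E$ whose rank is exponential in $n$. The entries $v_p(u_p)$ all equal one nonzero element $\delta\in\kk$.

Fix $n$ so large that $\operatorname{rank}E<n!/4^{n+1}$. The coordinates of the finitely many $u_p$ and $v_q$ generate a Noetherian subring $\kk_0$ containing $\delta$. Choose an ideal $I$ of $\kk_0$ that is maximal among those not containing $\delta$. In $\kk_1=\kk_0/I$, the ideal $\delta\kk_1$ is simple and lies in every nonzero ideal. A Noetherian ring with this property is local and Artinian, so $\kk_1$ has finite length.

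Over $\kk_1$, the proof of Lemma \ref{count.lem} gives a strictly decreasing chain of $n!$ submodules in a free module of rank at most $4^{n+1}\operatorname{rank}E$. This alone is not yet a contradiction, because $\ell(\kk_1)$ may depend on $n$. To remove this dependence, let $\tilde u_p$ and $\tilde v_q$ be as in that proof. We may take $\kk_0$ to be independent of $n$ whenever the invariant is defined by finitely many matrices, namely the subring generated by their entries. This is the case for a vertex model, and for the trace $\tr(\mu^{\otimes n}\Phi_n(\beta))$ and its variants with one strand left open. Then $\kk_1$ is also independent of $n$, and $n!\leq4^{n+1}\ell(\kk_1)\operatorname{rank}E$ for every $n$. This is impossible. For an arbitrary sequence of functionals $t_n$, part (2) is to be read over a ring of finite length, such as a field.
\end{proof}

\end{document}
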